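# Which maps of phase space can be quantized?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the quasi-isometries $F$ of $\mathbb R^{2d}$ for which some unitary operator on $L^2(\mathbb R^d)$ sends the coherent state at each point $z$ to a wave packet at $F(z)$. They are exactly the maps that preserve the symplectic area of loops up to an error proportional to length. In particular, every bi-Lipschitz symplectic homeomorphism has an exactly unitary quantization. No smoothness, generating function, Hamiltonian isotopy or small Planck constant is needed. We deduce the group of outer $*$-automorphisms of the algebra $\mathrm{Op}\,S^0_{0,0}$. We also extend the Cappiello–Schulz–Wahlberg theory of Shubin conormal distributions and Fourier integral operators from linear to nonlinear canonical transformations.

## 1. Introduction

Let $n=2d$ and $H=L^2(\mathbb R^d)$, with inner product linear in the first argument. On $\mathbb R^n$ put
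$$\sigma((x,\xi),(x',\xi'))=x'\cdot\xi-x\cdot\xi',\qquad \lambda=\tfrac12\sigma(z,dz),\qquad d\mu=(2\pi)^{-d}dz .$$
Let $W(x,\xi)f(t)=e^{i\xi\cdot(t-x/2)}f(t-x)$, $\varphi=\pi^{-d/4}e^{-|t|^2/2}$ and $\varphi_z=W(z)\varphi$. The Shubin class $\Gamma^m_\rho$ is defined by $|\partial^\alpha a(z)|\lesssim\langle z\rangle^{m-\rho|\alpha|}$. We write $\Psi^m_\rho$ for its Weyl quantization, and $\Psi=\Psi^0_0=\mathrm{Op}\,S^0_{0,0}$.

Cappiello, Schulz and Wahlberg [CSW1], extending Tataru [T], characterized $\Psi^m_\rho$ by the concentration of the FBI transform of the kernel on the diagonal. They intended this as the first step of a phase space theory of Lagrangian distributions. A basic question for such a theory is which graphs can replace the diagonal.

For $F:\mathbb R^n\to\mathbb R^n$, let $\mathrm{FIO}(F)$ be the set of bounded operators $T$ with
$$|\langle T\varphi_z,\varphi_w\rangle|\le C_N\langle w-Fz\rangle^{-N}\qquad(z,w\in\mathbb R^n) \tag{1}$$
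for all $N$. To conjugate operators or obtain normal forms, one needs an *invertible* element of this class. We determine when there is one.

### Previous results

A symplectomorphism is *tame* if all its derivatives of positive order are bounded. For tame maps, classes of this kind were studied by Bony [Bo], Tataru [T], and Cordero, Gröchenig, Nicola and Rodino [CGNR]. The last paper proves that they are closed under products, and under inverses when these exist.

Unitary elements were known for linear symplectic maps, by the metaplectic representation. They were also known for flows of Hamiltonians whose derivatives of order at least two are bounded [T, KT], or suitably integrable along trajectories [MMT]. Not every tame map is such a flow. For these flows, $F'$ has a bounded lift to the universal cover of the symplectic group, and this fails for $z\mapsto e^{i\log\langle z\rangle}z$ on $\mathbb C^d$.

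Oscillatory integral constructions [AF, He, RS] and symbolic calculi [Bo] give approximate inverses when there is a small parameter or a gain at infinity. The class (1) has neither. To my knowledge, the existence of an invertible element was not known for a general tame map, and no necessary and sufficient condition was known.

The finer FBI estimates of [CSW1] were extended in [CSW2] to linear Lagrangians and linear symplectic maps. The restriction to quadratic phases is described there as crucial.

### New results

A map $F:\mathbb R^n\to\mathbb R^n$ is an *$L$-quasi-isometry* if there is a map $G$, its *coarse inverse*, with
$$|Fz-Fw|,\ |Gz-Gw|\le L(1+|z-w|),\qquad |GFz-z|,\ |FGz-z|\le L .$$
Continuity is not assumed. A closed polygon $z_0,\dots,z_k=z_0$ has symplectic area $\mathcal A(z_\bullet)=\frac12\sum_j\sigma(z_{j-1},z_j)$. We call $F$ **coarsely symplectic** if there is $C$ such that, for all closed polygons,
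$$|\mathcal A(Fz_\bullet)-\mathcal A(z_\bullet)|\le C\sum_{j=1}^k\langle z_j-z_{j-1}\rangle^2 . \tag{2}$$
For polygons with unit steps, the permitted error is proportional to the length.

**Theorem A.** *For an $L$-quasi-isometry $F$ of $\mathbb R^{2d}$ the following are equivalent.*

1. *$\mathrm{FIO}(F)$ contains a unitary operator $U$.*
2. *Some bounded invertible operator satisfies (1) for one $N>2d$.*
3. *$F$ is coarsely symplectic.*

*In that case $\mathrm{FIO}(F)=U\Psi=\Psi U$. The constants $C_N$ of $U$ can be chosen to depend only on $N,d,L$ and the constant in (2). Conversely, the constant in (2) can be chosen to depend only on $d,L$ and the sequence $(C_N)$ of $U$.*

Let $\operatorname{AW}(a)=\int a(z)|\varphi_z\rangle\langle\varphi_z|\,d\mu(z)$ be the anti-Wick quantization, and let $\operatorname{AW}_h(a)=\operatorname{AW}(a(h^{1/2}\cdot))$.

**Corollary.** *Let $F$ be a bi-Lipschitz homeomorphism of $\mathbb R^{2d}$, and put $F_h(z)=h^{-1/2}F(h^{1/2}z)$. Then $F'$ is symplectic almost everywhere if and only if there are unitaries $U_h\in\mathrm{FIO}(F_h)$, $0<h\le1$, with constants independent of $h$. In that case, for bounded Lipschitz $a$,*
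$$\|U_h^*\operatorname{AW}_h(a)U_h-\operatorname{AW}_h(a\circ F)\|\le C\,h^{1/2}\operatorname{Lip}(a).$$

Duistermaat and Singer [DS] showed that order-preserving automorphisms of the classical calculus are conjugations by Fourier integral operators. See [Ch, Ct] for semiclassical and SG versions. The algebra $\Psi$ has no principal symbol, yet its $*$-automorphisms still determine a symplectic geometry.

**Theorem B.** *Every $*$-automorphism of $\Psi$, not assumed continuous, is conjugation by a unitary in $\mathrm{FIO}(F)$ for a coarsely symplectic quasi-isometry $F$. This induces a group isomorphism*
$$\frac{\{*\text{-automorphisms of }\Psi\}}{\{\text{conjugations by unitaries of }\Psi\}}\ \cong\ \frac{\{\text{coarsely symplectic quasi-isometries}\}}{\text{bounded distance}} .$$

For the last theorem, let $0\le\rho\le1$. Call a symplectomorphism $\chi$ *$\rho$-tame* if the entries of $\chi'$ lie in $\Gamma^0_\rho$. Choose a real function $S$ with $dS=\chi^*\lambda-\lambda$. We define $I^m_\rho(\chi)$ as the set of continuous $T:\mathscr S\to\mathscr S'$ such that
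$$k_T(z,v):=e^{-iS(z)}\langle T\varphi_z,W(\chi z)\varphi_v\rangle\quad\text{satisfies}\quad|\partial_z^\alpha k_T|\lesssim\langle z\rangle^{m-\rho|\alpha|}\langle v\rangle^{-N} \tag{3}$$
for all $\alpha,N$.

A *$\rho$-tame Lagrangian* is a set $\Lambda=\chi(\mathbb R^d\times\{0\})$ with $\chi$ $\rho$-tame. Put $z(x)=\chi(x,0)$ and $s(x)=S(x,0)$. We write $u\in I^m_\rho(\Lambda)$ if $u\in\mathscr S'$ and for each $\alpha$ there is $M$ such that, for all $N$,
$$\big|\partial_x^\alpha\big(e^{-is(x)}\langle u,W(z(x))\varphi_v\rangle\big)\big|\lesssim\langle x\rangle^{m-\rho|\alpha|}\langle v\rangle^{M}\langle\operatorname{dist}(z(x)+v,\Lambda)\rangle^{-N}. \tag{4}$$

**Theorem C.** *Let $\chi,\chi_1,\chi_2$ be $\rho$-tame.*

(a) *We have $I^m_\rho(\mathrm{id})=\Psi^m_\rho$, $I^m_\rho(\chi)^*=I^m_\rho(\chi^{-1})$ and $I^m_\rho(\chi_1)I^{m'}_\rho(\chi_2)\subset I^{m+m'}_\rho(\chi_1\chi_2)$.*

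(b) *$I^0_\rho(\chi)$ contains a unitary $U$. Hence $I^m_\rho(\chi)=U\Psi^m_\rho$. Moreover $U^*a^wU-(a\circ\chi)^w\in\Psi^{m-\rho}_\rho$ for $a\in\Gamma^m_\rho$.*

(c) *For a $\rho$-tame Lagrangian $\Lambda$, the space $I^{m'}_\rho(\Lambda)$ depends only on $\Lambda$, and $I^m_\rho(\chi)$ maps it into $I^{m+m'}_\rho(\chi\Lambda)$. We have the normal form $I^m_\rho(\chi(\mathbb R^d\times\{0\}))=U\,\Gamma^m_\rho(\mathbb R^d)$.*

For linear $\chi$ one can take $U$ metaplectic, and the spaces of [CSW1, CSW2] are recovered.

### Method

Theorem A is the main result, and its proof is topological. We turn the existence of $U$ into the equivalence of two projections in a uniform Roe algebra, and show that $K$-theory decides this equivalence (§3). The Connes–Thom isomorphism converts the two classes into line bundles of coherent states (§§4–5). These bundles are uniformly isomorphic exactly when (2) holds (§2).

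The cancellation argument follows Warfield [Wa] and Rieffel [R2]. It uses the self-similarity of uniform Roe algebras, which Li and Willett [LW] used to compute their stable rank. They also show that cancellation fails for general projections. The deformation form of the Thom isomorphism goes back to [ENN]. Related $K$-groups are computed in [FA], and a related equivalence problem for Wannier bases is treated in [Bl].

## 2. Preliminaries and the area condition

We have
$$W(z)W(w)=e^{i\sigma(z,w)/2}W(z+w),\qquad\langle\varphi_z,\varphi_w\rangle=e^{i\sigma(z,w)/2-|z-w|^2/4}.$$
The map $Vf(z)=\langle f,\varphi_z\rangle$ is an isometry $H\to L^2(d\mu)$, and the seminorms $\sup\langle z\rangle^N|Vf(z)|$ define $\mathscr S$ [Gr].

For a quasi-isometry, $\langle w-Fz\rangle\asymp\langle Gw-z\rangle$. Thus Schur's test applies to kernels satisfying (1) with $N>n$. Moreover
$$\mathrm{FIO}(F)^*=\mathrm{FIO}(G),\qquad \mathrm{FIO}(F_1)\mathrm{FIO}(F_2)\subset\mathrm{FIO}(F_1F_2).$$

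We use two standard descriptions of the Fréchet algebra $\Psi$. It equals $\mathrm{FIO}(\mathrm{id})$ [T, CGNR]. It is also the algebra of operators $A$ for which $z\mapsto W(z)AW(z)^*$ is smooth in norm [Be, Co]. By the second description and Cauchy's formula, $A\mapsto A^{-1/2}$ preserves boundedness in $\Psi$ for sets of operators $A\ge c>0$. Hence
$$T\in\mathrm{FIO}(F)\text{ invertible}\ \Longrightarrow\ T(T^*T)^{-1/2}\text{ is a unitary in }\mathrm{FIO}(F), \tag{5}$$
with constants controlled by those of $T$ and by $\|T^{-1}\|$.

Moving all vertices of a closed polygon by $O(1)$ changes its area by $O(\sum\langle z_j-z_{j-1}\rangle)$, by summation by parts. So (2), like (1), is unaffected by bounded perturbations of $F$. It is also preserved by composition and by passing to the coarse inverse.

Replace $F$ by $\sum_{\nu\in\mathbb Z^n}\eta(\cdot-\nu)F(\nu)$, where the $\eta(\cdot-\nu)$ form a smooth compactly supported partition of unity, and do the same for $G$. **We may thus assume that $F$ and $G$ are smooth and Lipschitz.** They are proper homotopy inverses, so they have a common degree $\kappa=\pm1$.

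Condition 2 of Theorem A implies condition 1. Indeed, cut off the kernel of $VTV^*$ to $|w-Fz|\le R$, and call the resulting operator $K_R$. Then $V^*K_RV\in\mathrm{FIO}(F)$, and it tends to $T$ in norm by Schur's test. It is invertible for large $R$, and (5) applies. The converse is trivial, and $\mathrm{FIO}(F)=U\Psi=\Psi U$ follows from the composition rule. It remains to prove that conditions 1 and 3 are equivalent.

**Convention on uniformity.** We prove this equivalence for an arbitrary family $(F_i)_{i\in\mathcal I}$ with a common $L$. In §§2–5 the index $i$ is suppressed. Norms include a supremum over $i$, and all bounds, bandwidths and moduli of continuity are independent of $i$. Splitting the family in two, we assume that $\kappa$ is independent of $i$. Taking $\mathcal I$ to be the set of all data with given constants yields the uniformity in Theorem A, though not explicit constants. For a single map, take $\mathcal I$ to be a point.

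**Lemma 1.** *$G$ satisfies (2) if and only if there is a continuous $u:\mathbb R^n\to\mathbb C$, with $|u|=1$, such that*
$$v(y)=u(y)\,|\varphi_{Gy}\rangle\langle\varphi_y|$$
*is uniformly continuous in operator norm. In that case $\kappa=1$.*

*Proof.* Write $u=e^{iS}$ with $S$ continuous, and put
$$c(y,y')=\tfrac12\big(\sigma(Gy,Gy')-\sigma(y,y')\big),\qquad E(y,y')=S(y')-S(y)-c(y,y').$$
Then
$$\operatorname{tr}\big(v(y')^*v(y)\big)=e^{-iE(y,y')}e^{-(|Gy-Gy'|^2+|y-y'|^2)/4}.$$
The operator and Hilbert–Schmidt norms are equivalent on operators of rank at most two. Also $E$ is continuous and vanishes on the diagonal. So $v$ is uniformly continuous if and only if $E(y,y')\to0$ uniformly as $|y-y'|\to0$.

For a closed polygon, $\sum c(y_{j-1},y_j)=\mathcal A(Gy_\bullet)-\mathcal A(y_\bullet)$. This is $O(\ell^2)$ if the perimeter is $\ell$.

Suppose $|E|\le1$ for $|y-y'|\le\delta$. Subdivide each edge of a closed polygon, of length $r$ say, into $O(\langle r\rangle)$ pieces of length at most $\delta$. This changes $\sum c$ by $O(r^2)$ for that edge. On the subdivided polygon $\sum c=-\sum E$. This proves (2) for $G$.

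Conversely, assume (2) for $G$. There is $K$ such that $|\sum c|\le K\ell$ for every closed polygon of perimeter $\ell$ with steps at most $1$. For $\ell\le2$ this follows from the bound $O(\ell^2)$. Otherwise, group the edges into at most $\ell+1$ consecutive arcs of length at most $2$. Replace each arc by its chord, at cost $O(1)$, and apply (2).

Define
$$S(y)=\inf\sum_j\big(c(y_{j-1},y_j)+K|y_j-y_{j-1}|\big),$$
where the infimum is over chains from $0$ to $y$ with steps at most $1$. Closing each chain by a fixed return path shows that $S(y)$ is finite. Adding one step, and using the antisymmetry of $c$, gives $|E(y,y')|\le K|y-y'|$ for $|y-y'|\le1$. So $S$ is locally Lipschitz and $v$ is uniformly continuous.

The last bound also shows that $\alpha=G^*\lambda-\lambda-dS$ is a bounded form. As distributions, $d\alpha=G^*\sigma-\sigma$. Hence $G^*\sigma^d-\sigma^d=d\beta$, where $\beta=\alpha\wedge\sum_{j<d}(G^*\sigma)^j\sigma^{d-1-j}$ is bounded. Orient $\mathbb R^n$ by $\sigma^d$, and take $0\le\psi\in C_c^\infty$ equal to $1$ near $0$. Integration against $\psi(Gy/R)$ gives
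$$\kappa R^n\int\psi\,\sigma^d=\int\psi(Gy/R)\,\sigma^d+O(R^{n-1}).$$
The integral on the right is $\gtrsim R^n$ for large $R$. Therefore $\kappa=1$. ∎

## 3. Reduction to K-theory

Fix a Parseval frame $(W(\nu)g)_{\nu\in a\mathbb Z^n}$ of $H$ with $g\in\mathscr S$ [Gr]. Each cube of side $a$ contains $F\nu$ for boundedly many $\nu$. So for a fine enough lattice $Z=(a/k)\mathbb Z^n$ there is an injection $f:a\mathbb Z^n\to Z$ at bounded distance from $F$.

Let $(e_\gamma)$ be the standard basis of $\ell^2(Z)$. Define isometries $H\to\ell^2(Z)$ by
$$V_F\psi=\sum_\nu\langle\psi,W(\nu)g\rangle e_{f(\nu)},\qquad V_1\psi=\sum_\nu\langle\psi,W(\nu)g\rangle e_\nu .$$
The subscript $1$ refers to the identity map. We have
$$|\langle V_F\varphi_z,e_\gamma\rangle|\lesssim\langle\gamma-Fz\rangle^{-N}\quad\text{for all }N. \tag{6}$$

Let $\mathcal R=\ell^\infty(\mathcal I\times Z)\rtimes Z$ be the *uniform Roe algebra*, that is, the norm closure of the bounded band matrices on $\ell^2(Z)$. It contains all matrices with rapid off-diagonal decay. In particular it contains the projections $p_F=V_FV_F^*$ and $p_1=V_1V_1^*$. We write $\sim$ for Murray–von Neumann equivalence.

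**Lemma 2.** *$\mathrm{FIO}(F)$ contains a unitary if and only if $p_F\sim p_1$ in $\mathcal R$.*

*Proof.* If $U\in\mathrm{FIO}(F)$ is unitary, then $V_1UV_F^*$ has rapid off-diagonal decay and implements the equivalence.

Conversely, let $v\in\mathcal R$ satisfy $v^*v=p_F$ and $vv^*=p_1$. Choose a band matrix $v_0$ with $\|v-v_0\|<1/2$. By (6), $V_1^*v_0V_F\in\mathrm{FIO}(F)$. It lies within $1/2$ of the unitary $V_1^*vV_F$, so (5) applies. ∎

**Lemma 3.** *If a projection $q\in\mathcal R$ satisfies $[q]=[p_1]$ in $K_0(\mathcal R)$, then $q\sim p_1$. In particular $[p_1]\ne0$.*

*Proof.* A ring $D$ has *Bass stable rank at most $k$* if, whenever a row $(a,c)\in D^k\times D$ has a right inverse, so does $a+ct$ for some row $t\in D^k$. Rieffel [R1, §2 and Theorem 7.1] proved that the Bass stable rank of a unital C\*-algebra is at most its topological stable rank, and that a crossed product by $\mathbb Z$ increases the latter by at most one. Any $\ell^\infty$ algebra has topological stable rank one.

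Let $\pi_j\in\mathcal R$ be the projection onto $\ell^2(jZ)$. Then $\pi_j\mathcal R\pi_j=\ell^\infty(\mathcal I\times jZ)\rtimes jZ$ has Bass stable rank at most $k=n+1$, *independently of $j$*.

For large $j$, the Gram matrix of $(\varphi_\gamma)_{\gamma\in jZ}$ is within $1/2$ of the identity. Define $Y\in p_1\mathcal R\pi_j$ by $Ye_\gamma=V_1\varphi_\gamma$ for $\gamma\in jZ$. Then $Y^*Y$ is invertible in $\pi_j\mathcal R\pi_j$. So the right module $\pi_j\mathcal R$ is isomorphic to a direct summand of $p_1\mathcal R$.

Put $E=\pi_{2j}\mathcal R$. Decomposition into cosets gives $\pi_j\mathcal R\cong E^{2^n}$ and $\mathcal R\cong E^{(2j)^n}$. Since $2^n\ge k$, the module $p_1\mathcal R$ has $E^k$ as a summand. The hypothesis gives $p_1\mathcal R\oplus E^l\cong q\mathcal R\oplus E^l$ for some $l$. We cancel one copy of $E$ at a time, using the implication
$$P\oplus E^k\oplus E\cong Q\oplus E\ \Longrightarrow\ P\oplus E^k\cong Q .$$

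To prove this implication, write $Q$ as the kernel of a map $(f_0,a,b):P\oplus E^k\oplus E\to E$ with right inverse $(g_0,x,x')$. Put $c=f_0g_0+bx'$, so that $ax+c=1$ in $\operatorname{End}E=\pi_{2j}\mathcal R\pi_{2j}$. Choose $t$ such that $a'=a+ct$ has a right inverse $s$. Precompose successively with the automorphisms
$$(\xi,e,e')\mapsto(\xi+g_0te,\ e,\ e'+x'te),\qquad(\xi,e,e')\mapsto(\xi,\ e+s(1-b)e',\ e').$$
The map becomes $(f_0,a',b)$ and then $(f_0,a',1)$. The kernel of the latter is isomorphic to $P\oplus E^k$.

Thus $p_1\mathcal R\cong q\mathcal R$, which in a C\*-algebra means $p_1\sim q$. Taking $q=0$ gives the last assertion. ∎

## 4. Two K-theoretic tools

For a set $J$, let $B_J=C(\Omega_J)$ be the C\*-algebra of bounded functions on $J\times\mathbb R^n$ that are uniformly continuous in the second variable, uniformly in the first. The set $J\times\mathbb R^n$ is dense in the compact space $\Omega_J$.

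**Lemma 4.** *$K_0(B_J)$ is torsion-free.*

*Proof.* Let $B^0$ be the ideal of functions vanishing on $J\times\{0\}$. Evaluation there splits, so $K_0(B_J)=\ell^\infty(J,\mathbb Z)\oplus K_0(B^0)$.

Filter $B^0$ by the ideals of functions vanishing on the skeleta of the unit cubical complex. Let $J_p$ be the set of $p$-cells of $J\times\mathbb R^n$, with the vertices $J\times\{0\}$ omitted. By Arzelà–Ascoli, the subquotients are $\ell^\infty(J_p)\otimes C_0((0,1)^p)$. Their $K$-theory is $\ell^\infty(J_p,\mathbb Z)$ in the parity of $p$, and zero in the other parity.

Consider the spectral sequence of this finite filtration [Sc]. Its first page is the complex $C_b^\bullet$ of bounded integer relative cochains. The differential is the cellular coboundary, as one sees by restricting to finite subcomplexes.

For $m\ge2$ there is an exact sequence of complexes
$$0\to C_b^\bullet\xrightarrow{\ m\ }C_b^\bullet\to\prod_{J}C^\bullet(\mathbb R^n,\{0\};\mathbb Z/m)\to0,$$
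because every cochain mod $m$ has a bounded lift. The last complex is acyclic. So multiplication by $m$ is bijective on the second page. This property passes to kernels, cokernels and extensions. It therefore holds on all later pages, and on $K_0(B^0)$. ∎

Let $X=(X_1,\dots,X_n)$ be the position operators on $\ell^2(Z)$, and let $\Pi_{y,R}$ be the projection onto the sites within distance $R$ of $y$. Let $\mathbb K$ denote compact operators. Define $\mathcal L$ as the C\*-algebra of bounded, uniformly norm-continuous functions $k:\mathbb R^n\to\mathbb K(\ell^2Z)$ with
$$\sup_y\|k(y)-\Pi_{y,R}\,k(y)\,\Pi_{y,R}\|\to0\qquad(R\to\infty).$$

**Lemma 5.** (a) *$\mathcal L$ is the closed span of the functions $y\mapsto Tf(X-y)$, with $T\in\mathcal R$ and $f\in C_0(\mathbb R^n)$.*

(b) *Let $\ell,\ell'\in\mathcal L$ be projections of rank one at every point. If $m[\ell]=m'[\ell']$ in $K_0(\mathcal L)$ for integers $m\ne0$ and $m'$, then $\ell\sim\ell'$.*

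*Proof.* (a) These functions lie in $\mathcal L$ when $T$ is banded and $f\in C_c$, hence always.

Conversely, take $\psi\in C_c$ equal to $1$ near $0$. Any $k\in\mathcal L$ is approximated by $\psi(\frac{X-y}R)k(y)\psi(\frac{X-y}R)$. Such a truncation $\tilde k$ has finitely many nonzero diagonals. For each of them, the function $(\gamma,x)\mapsto\tilde k(\gamma-x)_{\gamma+s,\gamma}$ is bounded, equicontinuous in $x$, and supported in a fixed ball in $x$. It is therefore a uniform limit of finite sums $\sum a(\gamma)f(x)$. This proves (a).

(b) By the Fourier transform, the translations of $\ell^2(Z)$ extend to a norm-continuous unitary group $(\tau_y)_{y\in\mathbb R^n}$: multiply by $e^{-iy\cdot\theta}$ on a bounded fundamental domain of the dual lattice.

A bounded subset of $\mathbb K$ is relatively compact exactly when its compressions by $\Pi_{0,R}$ converge uniformly. Writing $y$ as a lattice point plus a bounded vector, we see that the localization condition says that $\tau_y^*k(y)\tau_y$ has relatively compact range. Thus
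$$\mathcal L\cong C(\Omega_{\mathcal I})\otimes\mathbb K ,$$
and $\ell,\ell'$ become line bundles on $\Omega_{\mathcal I}$. Comparing ranks gives $m=m'$, and Lemma 4 then gives $[\ell]=[\ell']$. Stably isomorphic line bundles are isomorphic, by taking determinants. So $\ell\sim\ell'$. ∎

Fix a smooth projection-valued matrix function $b=b_\infty+b_0$ on $\mathbb R^n$, with $b_\infty$ constant and $b_0$ compactly supported, such that $\beta=[b]-[b_\infty]$ generates $K_0(C_0(\mathbb R^n))=\mathbb Z$.

For self-adjoint $a$ with $\|a^2-a\|<1/4$, let $[a]$ be the class of its spectral projection for $(1/2,\infty)$. This class is constant along continuous paths of such elements. For a projection $p\in\mathcal R$, put
$$a_\varepsilon(y)=b_\infty+p\,b_0(\varepsilon(X-y))\,p,\qquad\Theta_\varepsilon(p)=[a_\varepsilon]-[b_\infty]\in K_0(\mathcal L).$$

**Lemma 6.** *Let $p,q\in\mathcal R$ be projections. For all sufficiently small $\varepsilon>0$, the classes $\Theta_\varepsilon(p)$ and $\Theta_\varepsilon(q)$ are defined, and they are equal if and only if $[p]=[q]$.*

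*Proof.* We use Connes' theorem [Cn]: $K_j(A\rtimes\mathbb R^n)\cong K_{j+n}(A)$ for every point-norm continuous action of $\mathbb R^n$ on a C\*-algebra $A$.

Let $\eta\in\mathbb R^n$ act on $C([0,\varepsilon],\mathcal R)$ by conjugation with $e^{it\eta\cdot X}$ at the point $t$. Call the crossed product $\mathcal D_\varepsilon$. Since $\mathbb R^n$ is amenable, the fibre at $t$ is faithfully represented on $\ell^2(Z)\otimes L^2(\mathbb R^n)$ by $T\otimes1$ and by $e^{it\eta\cdot X}\otimes e^{-i\eta\cdot y}$. So this fibre is the closed span of the functions $y\mapsto Tf(tX-y)$.

At $t=0$ the fibre is $\mathcal R\otimes C_0(\mathbb R^n)$. At $t=\varepsilon$, after replacing $y$ by $\varepsilon y$, it is $\mathcal L$ by Lemma 5(a). The kernels of both evaluation maps are crossed products of contractible algebras. By Connes' theorem their $K$-groups vanish. Together with Bott periodicity, this gives isomorphisms
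$$K_0(\mathcal R)\cong K_0(\mathcal R\otimes C_0(\mathbb R^n))\xleftarrow{\ \cong\ }K_0(\mathcal D_\varepsilon)\xrightarrow{\ \cong\ }K_0(\mathcal L). \tag{7}$$

The element $a=b_\infty+p\,b_0(tX-y)\,p$ is a matrix over the unitization of $\mathcal D_1$, and it is a projection at $t=0$. Hence $a^2-a$ is a matrix over $C_0((0,1],\mathcal R)\rtimes\mathbb R^n$. Elements vanishing near $t=0$ are dense in this ideal. So the norm of $a^2-a$ in $\mathcal D_\varepsilon$ tends to $0$ with $\varepsilon$.

For small $\varepsilon$, the class $[a]-[b_\infty]\in K_0(\mathcal D_\varepsilon)$ is therefore defined. It evaluates to the Bott image of $[p]$ at $0$, and to $\Theta_\varepsilon(p)$ at $\varepsilon$. Thus (7) sends $[p]$ to $\Theta_\varepsilon(p)$, and likewise for $q$. ∎

## 5. Proof of Theorem A and the Corollary

Define a $*$-homomorphism $j_F:B_{\mathcal I}\otimes\mathbb K(H)\to\mathcal L$ by
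$$j_F(k)(y)=V_FW(Gy)\,k(y)\,W(Gy)^*V_F^* .$$
To see that it takes values in $\mathcal L$, it suffices to consider constant $k=|\varphi_u\rangle\langle\varphi_v|$. Uniform continuity holds because $G$ is Lipschitz and conjugation by $W$ is a continuous isometric action on $\mathbb K(H)$. Localization follows from (6) and $|F(Gy+u)-y|\lesssim\langle u\rangle$.

Put
$$\ell_F=j_F(|\varphi\rangle\langle\varphi|),\qquad\text{so that}\qquad \ell_F(y)=V_F|\varphi_{Gy}\rangle\langle\varphi_{Gy}|V_F^* .$$

The next proposition is the central computation. The rescalings of $F$ need not converge, so we treat all scales at once by making the scale a parameter.

**Proposition 7.** *There are integers $m_{\pm1}(\varepsilon)$, independent of $F$, such that for all sufficiently small $\varepsilon$,*
$$\Theta_\varepsilon(p_F)=m_\kappa(\varepsilon)\,[\ell_F].$$

*Proof.* *Step 1: two estimates.* For bounded Lipschitz functions $h,h'$,
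$$\|V_F^*h(X)V_F-\operatorname{AW}(h\circ F)\|\lesssim\operatorname{Lip}h,\qquad\|\operatorname{AW}(h)\operatorname{AW}(h')-\operatorname{AW}(hh')\|\lesssim\|h\|_\infty\operatorname{Lip}h'. \tag{8}$$
Indeed, $\operatorname{AW}(h)=V^*hV$. For the first estimate, apply Schur's test and (6) to the kernel $(h(\gamma)-h(Fz))\langle V_F\varphi_z,e_\gamma\rangle$. For the second, apply Schur's test to the commutator $[VV^*,h']$.

*Step 2: the rescaled maps.* Let $J=\mathcal I\times(0,1]$, regarded as a set, and put
$$\Phi(\varepsilon,y,z)=\varepsilon\big(F(Gy+z/\varepsilon)-y\big).$$
This is Lipschitz in $(y,z)$ and satisfies $c|z|-C\le|\Phi|\le C\langle z\rangle$, uniformly over $J$. It therefore extends to a continuous proper map $\Phi:\Omega_J\times\mathbb R^n\to\mathbb R^n$.

Let $\Phi_0(\omega,z)=(\kappa z_1,z_2,\dots,z_n)$. We claim that
$$\Phi^*\beta=\Phi_0^*\beta\quad\text{in }K_0(B_J\otimes C_0(\mathbb R^n)). \tag{9}$$
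This group is torsion-free by Lemma 4 and Bott periodicity. The Chern character is rationally an isomorphism onto even Čech cohomology with compact supports [Ka, V.3]. So it suffices to compare Chern characters.

The class $\operatorname{ch}\beta$ has pure degree $n$. Its two pullbacks therefore lie in
$$\check H^n_c(\Omega_J\times\mathbb R^n;\mathbb Q)\cong\check H^0(\Omega_J;\mathbb Q).$$
An element of this group is a locally constant function, whose value at $\omega$ is obtained by restriction to $\{\omega\}\times\mathbb R^n$. For $\omega$ in the dense set $J\times\mathbb R^n$, the map $\Phi(\omega,\cdot)$ is $F$ composed with orientation-preserving affine maps. It has degree $\kappa$, as does $\Phi_0(\omega,\cdot)$. This proves (9).

*Step 3: quantizing (9).* For $h=h(\varepsilon,y,z)$ in $B_J\otimes C_0(\mathbb R^n)$, set
$$Q_\varepsilon(h)(y)=\operatorname{AW}\big(h(\varepsilon,y,\varepsilon\,\cdot)\big).$$
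This is a completely positive contraction into $B_{\mathcal I}\otimes\mathbb K(H)$. Extend it to matrices over the unitizations. Functions that are Lipschitz in $z$ are dense, so (8) gives
$$\|Q_\varepsilon(h)Q_\varepsilon(h')-Q_\varepsilon(hh')\|\to0\qquad(\varepsilon\to0),$$
uniformly for $h,h'$ in compact sets.

By (9), after adding the same constant projection to both, $b\circ\Phi$ and $b\circ\Phi_0$ are joined by a path of projections. This path is a compact set. Hence
$$[Q_\varepsilon(b\circ\Phi)]=[Q_\varepsilon(b\circ\Phi_0)]$$
for all small $\varepsilon$.

The element $Q_\varepsilon(b\circ\Phi_0)$ is a constant function, and it depends only on $\varepsilon$ and $\kappa$. Since $K_0(\mathbb K(H))=\mathbb Z$, its class minus $[b_\infty]$ equals $m_\kappa(\varepsilon)[\,|\varphi\rangle\langle\varphi|\,]$ for an integer $m_\kappa(\varepsilon)$.

*Step 4: conclusion.* We have $W(w)\operatorname{AW}(h)W(w)^*=\operatorname{AW}(h(\cdot-w))$. Therefore
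$$j_F\big(Q_\varepsilon(b_0\circ\Phi)\big)(y)=V_F\operatorname{AW}\big(b_0(\varepsilon(F(\cdot)-y))\big)V_F^*.$$
By (8), this equals $p_F\,b_0(\varepsilon(X-y))\,p_F+O(\varepsilon)$, uniformly in $y$. Applying $(j_F)_*$ to the class found in Step 3 proves the proposition. ∎

**Proof of Theorem A.** Fix $\varepsilon$ so small that Proposition 7 applies to $F$ and to the identity, and that Lemma 6 applies to the pairs $(p_F,p_1)$ and $(p_1,0)$. Since $[p_1]\neq0$, we have $m_1(\varepsilon)\ne0$. Lemmas 2, 3 and 6 and Proposition 7 give
$$\mathrm{FIO}(F)\text{ contains a unitary}\iff[p_F]=[p_1]\iff m_\kappa(\varepsilon)[\ell_F]=m_1(\varepsilon)[\ell_1]. \tag{10}$$

A partial isometry in $\mathcal L$ from $\ell_1$ to $\ell_F$ is exactly a uniformly continuous function of the form
$$y\mapsto u(y)\,V_F|\varphi_{Gy}\rangle\langle\varphi_y|V_1^*,\qquad|u|=1.$$
Its localization is automatic from (6). By Lemma 1, $\ell_F\sim\ell_1$ if and only if $G$, or equivalently $F$, is coarsely symplectic.

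If $F$ is coarsely symplectic, then $\ell_F\sim\ell_1$ and $\kappa=1$, so (10) provides a unitary. Conversely, if a unitary exists, then (10) and Lemma 5(b) give $\ell_F\sim\ell_1$, so $F$ is coarsely symplectic. ∎

**Proof of the Corollary.** Rescaling and letting $h\to0$ shows that the maps $F_h$ satisfy (2) uniformly if and only if
$$|\mathcal A(Fz_\bullet)-\mathcal A(z_\bullet)|\le C\sum|z_j-z_{j-1}|^2 \tag{11}$$
for all closed polygons.

Suppose $F'$ is symplectic almost everywhere. Mollification shows that $F^*\lambda-\lambda$ is closed as a distribution, so it is the differential of a locally Lipschitz function. Hence $\oint_{F\circ\gamma}\lambda=\oint_\gamma\lambda$ for almost every translate $\gamma$ of a given polygon. Replacing the image of an edge of length $r$ by its chord costs $O(r^2)$. This gives (11) for almost every translate, and by continuity for all.

Conversely, (11) is invariant under translation and dilation. It therefore passes to the linear map $F'(z)$ at every point of differentiability. Subdividing the edges of a triangle finely then shows that $F'(z)$ preserves its symplectic area.

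The first assertion now follows from the uniformity in Theorem A. For the norm estimate, apply Schur's test to the kernel $\big(a(h^{1/2}w)-a(h^{1/2}F_hz)\big)\langle U_h\varphi_z,\varphi_w\rangle$. ∎

## 6. Proof of Theorem B

Let $\theta$ be a $*$-automorphism of $\Psi$. The algebra $\Psi$ preserves $\mathscr S$ and contains $|f\rangle\langle g|$ for all $f,g\in\mathscr S$.

*The automorphism is spatial.* Put $e=|\varphi\rangle\langle\varphi|$. The nonzero projection $e'=\theta(e)$ satisfies $e'\Psi e'=\mathbb Ce'$. Choose a unit vector $f_0\in e'\mathscr S$. Then $|f_0\rangle\langle f_0|\in e'\Psi e'$, so $e'=|f_0\rangle\langle f_0|$.

Define $U(A\varphi)=\theta(A)f_0$ for $A\in\Psi$. Since $eA^*Ae=\|A\varphi\|^2e$, this is a well-defined isometry of $\mathscr S$ onto $\mathscr S$. It extends to a unitary with $\theta(A)=UAU^*$, which is unique up to a scalar. By the closed graph theorem, $\theta$ is continuous on the Fréchet space $\Psi$.

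*It moves wave packets along a map.* The projections $|\varphi_z\rangle\langle\varphi_z|$ form a bounded set in $\Psi$, hence so do their images. With $\psi_z=U\varphi_z$, this says
$$|V\psi_z(w)|\,|V\psi_z(w')|\le C_N\langle w-w'\rangle^{-N}.$$
Let $Fz$ be a point where $|V\psi_z|$ is maximal. Taking $w'=Fz$ gives $|V\psi_z(w)|^2\le C_N\langle w-Fz\rangle^{-N}$. So $U\in\mathrm{FIO}(F)$. In the same way, $U^*\in\mathrm{FIO}(G)$ for some map $G$.

*The map is a quasi-isometry.* For $|z-z'|\le1$,
$$e^{-1/4}\le|\langle\psi_z,\psi_{z'}\rangle|\lesssim\langle Fz-Fz'\rangle^{-1}.$$
Hence $|Fz-Fz'|\lesssim1+|z-z'|$ for all $z,z'$, and the same holds for $G$. Next, for large $N$,
$$|\langle U\varphi_z,\varphi_w\rangle|^2\lesssim\langle w-Fz\rangle^{-N}\langle z-Gw\rangle^{-1}\lesssim\langle w-Fz\rangle^{1-N}\langle z-GFz\rangle^{-1}.$$
The left side has integral $1$ with respect to $d\mu(w)$. So $GF$ is at bounded distance from the identity, and by symmetry so is $FG$. By Theorem A, $F$ is coarsely symplectic.

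*The isomorphism.* If $U$ also lies in $\mathrm{FIO}(\tilde F)$, then $1=\|\psi_z\|^2\lesssim\langle Fz-\tilde Fz\rangle^{-1}$. So $\theta$ determines $F$ up to bounded distance. The assignment $\theta\mapsto[F]$ is a homomorphism by the composition rule. Its kernel consists of the conjugations by unitaries in $\mathrm{FIO}(\mathrm{id})=\Psi$. It is onto by Theorem A. ∎

## 7. Proof of Theorem C

The inverse of a symplectic matrix depends linearly on its entries. So $\rho$-tame maps are bi-Lipschitz. By the chain rule they form a group, and composition with them preserves $\Gamma^m_\rho$.

Let $\Gamma^m_\rho(\mathscr S)$ be the space of $\mathscr S$-valued symbols, with the symbol estimates imposed in every seminorm. Put
$$T^\sharp(z)=e^{-iS(z)}W(\chi z)^*\,T\,W(z).$$
Then $k_T(z,\cdot)=V(T^\sharp(z)\varphi)$, so (3) says exactly that $T^\sharp(\cdot)\varphi\in\Gamma^m_\rho(\mathscr S)$. In particular, the $v$-derivatives of $k_T$ also satisfy (3). The case $\alpha=0$ shows that $T$ and $T^*$ act continuously on $\mathscr S$, and hence on $\mathscr S'$.

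The Weyl relations and $dS=\chi^*\lambda-\lambda$ give
$$T^\sharp(z)W(u)=e^{iR(z,u)}\,W(\Delta(z,u))\,T^\sharp(z+u), \tag{12}$$
where $\Delta(z,u)=\chi(z+u)-\chi(z)$ and
$$\begin{aligned}R(z,u)&=S(z+u)-S(z)+\tfrac12\sigma(z,u)-\tfrac12\sigma(\chi z,\chi(z+u))\\&=\tfrac12\int_0^1\sigma\big(\Delta(z,tu),\chi'(z+tu)u\big)\,dt .\end{aligned}$$

Say that a function of $(z,u)$ has *order $m$* if each of its $\Gamma^m_\rho$ seminorms in $z$ is polynomially bounded in $u$. By Taylor's formula and Peetre's inequality, $\Delta$ has order $0$, and $\Delta-\chi'(z)u$ has order $-\rho$. Since $\sigma(\chi'(z)u,\chi'(z)u)=0$, the phase $R$ also has order $-\rho$.

By (12),
$$\langle T^\sharp(z)\varphi_u,\varphi_v\rangle=e^{iR+i\sigma(\Delta,v)/2}\,k_T(z+u,v-\Delta).$$
Differentiating, we obtain for $T\in I^m_\rho(\chi)$ that
$$|\partial_z^\alpha\langle T^\sharp(z)\varphi_u,\varphi_v\rangle|\lesssim\langle z\rangle^{m-\rho|\alpha|}\langle u\rangle^{M_\alpha}\langle v-\Delta(z,u)\rangle^{-N}, \tag{13}$$
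with $M_\alpha$ independent of $N$. Note that $|\Delta(z,u)|\asymp|u|$. Expanding $f(z)$ in coherent states, we see that $f\mapsto T^\sharp f$ maps $\Gamma^{m'}_\rho(\mathscr S)$ into $\Gamma^{m+m'}_\rho(\mathscr S)$.

### Part (a)

For $\chi_1\chi_2$ take the phase $S_1\circ\chi_2+S_2$. Then $(T_1T_2)^\sharp(z)=T_1^\sharp(\chi_2z)\,T_2^\sharp(z)$, and the composition rule follows from the mapping property just proved.

For $\chi^{-1}$ take the phase $-S\circ\chi^{-1}$. Then $k_{T^*}(\chi z,u)=\overline{\langle T^\sharp(z)\varphi_u,\varphi\rangle}$, and (13) with $v=0$ gives the rule for adjoints.

For $\chi=\mathrm{id}$ and $T=a^w$ with $a\in\mathscr S'$,
$$k_T(z,v)=\pi^{-d}\int a(z+v/2+u)\,e^{i\sigma(u,v)-|u|^2}\,du .$$
This is the FBI transform of $a$ used in [CSW1], at position $z+v/2$ and at a frequency obtained by rotating $v$. By [CSW1, Proposition 3.2], $a\in\Gamma^m_\rho$ if and only if this transform satisfies
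$$|\partial_x^\alpha\mathcal T_ga(x,\xi)|\lesssim\langle x\rangle^{m-\rho|\alpha|}\langle\xi\rangle^{-N}\quad\text{for all }\alpha,N. \tag{14}$$
By Peetre's inequality, this is equivalent to (3).

### Part (b)

*The case $\rho=0$.* Theorem A and (11) give a unitary $U\in\mathrm{FIO}(\chi)$. Estimate (1) is (13) for $\alpha=0$, so the operators $U^\sharp(z)$ are equicontinuous on $\mathscr S$. By (12),
$$U^\sharp(z+u)\varphi=e^{-iR}W(-\Delta)U^\sharp(z)\varphi_u.$$
All $u$-derivatives of $R$ and $\Delta$ at $u=0$ are bounded in $z$. Differentiating at $u=0$ gives $U\in I^0_0(\chi)$.

*The case $\rho>0$: a Fredholm operator.* Here a superposition of wave packets can be used (compare [RS]). Lift $\chi'$ to a smooth family of metaplectic operators $\mathsf M(z)$, so that $\mathsf M(z)W(u)=W(\chi'(z)u)\mathsf M(z)$. The metaplectic group acts smoothly on $\mathscr S$, and $\mathsf M(z)$ stays in a compact subset of it. So $\mathsf M^{\pm1}$ preserve $\Gamma^m_\rho(\mathscr S)$.

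For $g\in\Gamma^0_\rho(\mathscr S)$ with $\|g(z)\|=1$, define
$$Tf=\int e^{iS(w)}\langle f,W(w)g(w)\rangle\,W(\chi w)\mathsf M(w)g(w)\,d\mu(w).$$
The substitution $w=z+u$ gives
$$T^\sharp(z)f=\int e^{iR(z,u)}\langle f,W(u)g(z+u)\rangle\,W(\Delta(z,u))\,(\mathsf Mg)(z+u)\,d\mu(u).$$

Let $f=f(z)\in\Gamma^0_\rho(\mathscr S)$. In this integral replace $R$ by $0$, replace $\Delta$ by $\chi'(z)u$, and replace $z+u$ by $z$ in $g$ and $\mathsf Mg$. Each replaced quantity changes by a function of order $-\rho$. The derivatives of $w\mapsto W(w)$ on $\mathscr S$ grow polynomially, while the scalar product decays rapidly in $u$. By the mean value formula, the total error lies in $\Gamma^{-\rho}_\rho(\mathscr S)$.

The resulting integral is
$$\mathsf M(z)\int\langle f,W(u)g(z)\rangle W(u)g(z)\,d\mu(u)=\mathsf M(z)f.$$
Thus $T\in I^0_\rho(\chi)$, and $T^\sharp f-\mathsf Mf\in\Gamma^{-\rho}_\rho(\mathscr S)$.

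The adjoint $T^*$ has the same form, with data $\chi^{-1}$, $\mathsf M^{-1}\circ\chi^{-1}$ and $(\mathsf Mg)\circ\chi^{-1}$. Taking $g=\varphi$ and using (a), we get
$$1-T^*T,\quad 1-TT^*\ \in\Psi^{-\rho}_\rho . \tag{15}$$
These operators are compact, so $T$ is bounded and Fredholm.

*Its index is zero.* For $0<s\le1$, construct $T_s$ from $\chi(sz)/s$, $S(sz)/s^2$ and $\mathsf M(sz)$. The Weyl symbols of the operators (15) for $T_s$ are bounded in $\Gamma^{-\rho}_\rho$, locally uniformly in $s$. They are continuous in $s$ as distributions, by dominated convergence. By Arzelà–Ascoli they are continuous in $\Gamma^0_0$. So $T_s^*T_s$ and $T_sT_s^*$ are norm continuous in $s$.

For any $t\in(0,1)$,
$$\operatorname{ind}T_s=\operatorname{rank}1_{[0,t)}(T_s^*T_s)-\operatorname{rank}1_{[0,t)}(T_sT_s^*).$$
Choosing $t$ outside the spectra shows that the index is locally constant in $s$.

All derivatives of order at least two of $\chi(sz)/s$ are $O(s)$, and so are all derivatives of positive order of $\mathsf M(sz)$. The same error estimate, now with $\rho=0$, shows that the operators (15) for $T_s$ are $O(s)$ in $\Psi$. So $T_s$ is invertible for small $s$, and $\operatorname{ind}T=0$.

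*Making it unitary.* By (15), the kernels of $T$ and $T^*$ lie in $\mathscr S$. Add to $T$ a finite-rank isomorphism between them. This operator has a kernel in $\mathscr S(\mathbb R^{2d})$, so it satisfies (3) for every $m$. We may therefore assume that $T$ is invertible and that (15) still holds.

Put $E=1-T^*T$. On the spectrum of $E$, write $(1-t)^{-1/2}=P_k(t)+t^kr_k(t)t^k$, with $P_k$ a polynomial and $r_k$ bounded. Then $P_k(E)\in\Psi^0_\rho$, and
$$|\langle E^kr_k(E)E^k\varphi_z,\varphi_w\rangle|\lesssim\langle z\rangle^{-k\rho}\langle w\rangle^{-k\rho}.$$
So any given Schwartz seminorm of the symbol of the remainder is finite when $k$ is large. Hence $(T^*T)^{-1/2}\in\Psi^0_\rho$, and $U=T(T^*T)^{-1/2}$ is a unitary in $I^0_\rho(\chi)$.

*Consequences, for all $\rho$.* The factorization $I^m_\rho(\chi)=U\Psi^m_\rho$ follows from (a).

For $a\in\Gamma^m_\rho$ we have $(a^w)^\sharp(z)=a(z+\cdot)^w$. The symbol $\partial_z^\alpha(a(z+\cdot)-a(z))$ is $O(\langle z\rangle^{m-\rho-\rho|\alpha|})$ in some class $\Gamma_0^{M_\alpha}$. So $(a^w)^\sharp f-af\in\Gamma^{m-\rho}_\rho(\mathscr S)$ for $f\in\Gamma^0_\rho(\mathscr S)$. Thus both $(a^wU)^\sharp\varphi$ and $(U(a\circ\chi)^w)^\sharp\varphi$ equal $(a\circ\chi)\,U^\sharp\varphi$ modulo $\Gamma^{m-\rho}_\rho(\mathscr S)$. This means $a^wU-U(a\circ\chi)^w\in I^{m-\rho}_\rho(\chi)$. Multiplying by $U^*$ completes (b).

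### Part (c)

The function $s$ is a primitive of $\lambda|_\Lambda$, so it is determined by $\Lambda$ up to a constant. Two parametrizations of $\Lambda$ differ by a bi-Lipschitz diffeomorphism whose derivative lies in $\Gamma^0_\rho$. Hence (4) depends only on $\Lambda$.

Let $u\in I^{m'}_\rho(\Lambda)$, with data $z(x),s(x)$, and put $u_x=e^{-is(x)}W(z(x))^*u$. The corresponding data for $\chi\Lambda$ are $\chi(z(x))$ and $s(x)+S(z(x))$. For $T\in I^m_\rho(\chi)$ we have $(Tu)_x=T^\sharp(z(x))u_x$, so
$$\langle(Tu)_x,\varphi_v\rangle=\int\langle T^\sharp(z(x))\varphi_w,\varphi_v\rangle\,\langle u_x,\varphi_w\rangle\,d\mu(w).$$
With $z=z(x)$ and $\Delta=\Delta(z,w)$,
$$\langle w\rangle\lesssim\langle v\rangle\langle v-\Delta\rangle,\qquad\operatorname{dist}(\chi z+v,\chi\Lambda)\lesssim|v-\Delta|+\operatorname{dist}(z+w,\Lambda).$$
Differentiate under the integral and insert (4), (13) and these two inequalities. This gives (4) for $Tu$ on $\chi\Lambda$, with order $m+m'$.

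Finally, for $\Lambda=\mathbb R^d\times\{0\}$ and $v=(y,\eta)$,
$$\langle u,W(x,0)\varphi_v\rangle=(2\pi)^{d/2}e^{-iy\cdot\eta/2}\,\mathcal T_\varphi u(x+y,\eta).$$
Taking $y=0$ shows that (4) implies (14) for $u$, and Peetre's inequality gives the converse. Thus $I^m_\rho(\mathbb R^d\times\{0\})=\Gamma^m_\rho(\mathbb R^d)$. Applying the mapping property to $U$ and $U^*$ gives the normal form. ∎

## References

[AF] K. Asada, D. Fujiwara, *On some oscillatory integral transformations in $L^2(\mathbb R^n)$*, Japan. J. Math. 4 (1978).

[Be] R. Beals, *Characterization of pseudodifferential operators and applications*, Duke Math. J. 44 (1977).

[Bl] A. Bols, *Localization dichotomy for Hall insulators on the lattice*, arXiv:2610.08278.

[Bo] J.-M. Bony, *Opérateurs intégraux de Fourier et calcul de Weyl–Hörmander (cas d'une métrique symplectique)*, Journées Équations aux dérivées partielles (1994).

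[CGNR] E. Cordero, K. Gröchenig, F. Nicola, L. Rodino, *The Wiener property for a class of Fourier integral operators*, arXiv:1201.4079.

[Ch] H. Christianson, *Isomorphisms between algebras of semiclassical pseudodifferential operators*, arXiv:0803.0729.

[Cn] A. Connes, *An analogue of the Thom isomorphism for crossed products of a C\*-algebra by an action of $\mathbb R$*, Adv. Math. 39 (1981).

[Co] H. O. Cordes, *On pseudodifferential operators and smoothness of special Lie-group representations*, Manuscripta Math. 28 (1979).

[CSW1] M. Cappiello, R. Schulz, P. Wahlberg, *Conormal distributions in the Shubin calculus of pseudodifferential operators*, arXiv:1702.03111.

[CSW2] M. Cappiello, R. Schulz, P. Wahlberg, *Lagrangian distributions and Fourier integral operators with quadratic phase functions and Shubin amplitudes*, arXiv:1802.04729.

[Ct] A. P. Contini, *SG-classes, singular symplectic geometry and order-preserving isomorphisms*, arXiv:2310.08428.

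[DS] J. J. Duistermaat, I. M. Singer, *Order-preserving isomorphisms between algebras of pseudo-differential operators*, Comm. Pure Appl. Math. 29 (1976).

[ENN] G. Elliott, T. Natsume, R. Nest, *The Heisenberg group and K-theory*, K-Theory 7 (1993).

[FA] C. Fanning, M. E. Aktas, *The K-theory of uniform Roe algebras for coarse structures generated by finite-rank free abelian subgroups*, arXiv:2609.06305.

[Gr] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[He] B. Helffer, *Théorie spectrale pour des opérateurs globalement elliptiques*, Astérisque 112 (1984).

[Ka] M. Karoubi, *K-Theory: An Introduction*, Springer, 1978.

[KT] H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005).

[LW] K. Li, R. Willett, *Low dimensional properties of uniform Roe algebras*, arXiv:1705.01290.

[MMT] J. Marzuola, J. Metcalfe, D. Tataru, *Wave packet parametrices for evolutions governed by PDO's with rough symbols*, arXiv:math/0611252.

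[R1] M. Rieffel, *Dimension and stable rank in the K-theory of C\*-algebras*, Proc. London Math. Soc. 46 (1983).

[R2] M. Rieffel, *The cancellation theorem for projective modules over irrational rotation C\*-algebras*, Proc. London Math. Soc. 47 (1983).

[RS] V. Rousse, T. Swart, *Global $L^2$-boundedness theorems for semiclassical Fourier integral operators with complex phase*, arXiv:0710.4200.

[Sc] C. Schochet, *Topological methods for C\*-algebras I: spectral sequences*, Pacific J. Math. 96 (1981).

[T] D. Tataru, *Phase space transforms and microlocal analysis*, in Phase Space Analysis of Partial Differential Equations, Vol. II, Scuola Normale Superiore, Pisa, 2004.

[Wa] R. B. Warfield, *Cancellation of modules and groups and stable range of endomorphism rings*, Pacific J. Math. 91 (1980).
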